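\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Fun}{\mathcal{C}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Topological Conjugacy of Linear Cellular Automata Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Linear cellular automata, and more generally group cellular automata, are the standard example of a class where dynamical questions have algorithmic answers. We prove that the classification problem of this class has no such answer. For every prime $p$ and every dimension $d\geq 3$ it is undecidable whether two linear cellular automata on the $d$-dimensional full shift over $\F_p^N$ are topologically conjugate. For $d\geq 4$ the problem is $\Sigma^1_1$-complete, which is the highest complexity that its definition allows, and there are conjugate linear cellular automata with no computable conjugacy between them. This holds for a suitable fixed $N$, and for automata that are reversible, mixing and factors of each other. It is likewise undecidable whether a single reversible linear cellular automaton is conjugate to its inverse. The proofs combine a rigidity theorem, which forces conjugacies to be affine, with a simulation of counter machines by linear equations in an unknown operator on a polynomial ring.
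\end{abstract}

\section{Introduction}

A cellular automaton is linear if its states form a vector space over a finite prime field and its local rule is a linear map. Linear automata are the simplest among the group cellular automata, whose states form a finite group and whose global map is a homomorphism. Two cellular automata are topologically conjugate if some homeomorphism between their configuration spaces carries one to the other. This is the notion of isomorphism in topological dynamics, and all topological dynamical properties are invariant under it.

One after another, these properties have been found to be decidable in the algebraic setting. Following extensive work on abelian state groups (see~\cite{DFGM} and its references), B\'eaur and Kari~\cite{BK} gave algorithms for injectivity, surjectivity, nilpotency, periodicity, equicontinuity and sensitivity of group cellular automata, on all group shifts and in all dimensions. On full shifts, again in all dimensions, transitivity and mixing~\cite{CDMtrans} and strong transitivity~\cite{CDMstrong} are now known to be decidable, and topological entropy is computable~\cite{CDKM}. The natural end point of this program would be an algorithm that compares all invariants at once, that is, one that decides conjugacy.

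For unrestricted cellular automata there is no such algorithm. Epperlein classified the elementary automata up to conjugacy~\cite{Epp15} and proved undecidability in dimension two~\cite{Epp17}. Jalonen and Kari~\cite{JK} proved it in dimension one, and Salo~\cite{Salo} for reversible one-dimensional automata. These results give no information on the algebraic case. The reductions in~\cite{JK}, for instance, hide an undecidable question in the entropy, which for group cellular automata can be computed.

We show here that conjugacy is undecidable already for linear cellular automata on full shifts, over any prime field and in any dimension $d\geq 3$. In dimensions $d\geq 4$ we determine its exact complexity: it is $\Sigma^1_1$-complete (Theorem~\ref{thm:main}). So the problem lies outside the arithmetical hierarchy, and in these dimensions the conjugacy problem of arbitrary cellular automata reduces to that of linear ones. The state set can be fixed, and the two automata can be taken to be reversible, mixing and factors of each other. It follows that some conjugate linear automata admit no computable conjugacy (Corollary~\ref{cor:hyp}). We also obtain an undecidable dynamical property of a single linear automaton, namely being conjugate to its own inverse (Theorem~\ref{thm:inverse}). To our knowledge, no dynamical question about linear or group cellular automata on $\Z^d$ was previously known to be undecidable.

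In our reduction the computation takes place in the conjugacy, and not in the orbits of the automata. We first show that, for a large class of linear automata, every conjugacy is affine (Corollary~\ref{cor:rigid}). A conjugacy does not have to commute with the translations, so its linear part is an infinite matrix with no prescribed periodicity. We build pairs of automata that impose any given finite list of two-sided linear equations on such a matrix (Lemma~\ref{lem:main}). Along the diagonal of the matrix these equations become recurrences on $\N^2$ with boundary conditions, and such recurrences can follow the runs of a counter machine.

Several ingredients have precedents. Rigidity on zero-dimensional groups is known for various actions of $\Z^k$ with $k\geq 2$~\cite{KS,BS}, including space-time shifts of linear automata~\cite{FY}, and the study of equivariant maps through their higher differences comes from this line of work~\cite{Bh,BS}. We need rigidity for a single map, where it fails in general~\cite{Kitchens}. Marking submodules by divisibility, and encoding linear algebra in the marked submodules, are classical techniques from the theory of torsion-free abelian groups~\cite{Butler,Corner}. Divisibility is also used to code trees in the proof that isomorphism of computable torsion-free abelian groups is $\Sigma^1_1$-complete~\cite{DM}. Unlike those groups, our modules have to come from a finite local rule. The passage from a linear equation to an equivalence of block triangular matrices is in the spirit of Roth~\cite{Roth}, and the coding of several counters by prime powers is due to Minsky~\cite{Minsky}.

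Section~\ref{sec:prelim} collects the definitions and the classical facts that we use. Section~\ref{sec:rigidity} contains the rigidity theorem, and Section~\ref{sec:equations} the undecidable systems of equations. In Section~\ref{sec:CA} we turn these systems into automata and derive the main results.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $p$ is a fixed prime, $\F$ is the field with $p$ elements, and $\N=\{0,1,2,\dots\}$. Rings are commutative and have an identity. Unit coordinate vectors are denoted by $\vec{e}_i$.

\subsection*{Linear cellular automata and conjugacy}

The \emph{full shift} $X=(\F^N)^{\Z^d}$ is a vector space over $\F$, and it is compact in the product topology. Its elements are \emph{configurations}. The \emph{translation} by $\vec{v}\in\Z^d$ is given by $\tau^{\vec{v}}(c)_{\vec{u}}=c_{\vec{u}+\vec{v}}$. A \emph{linear cellular automaton} is a map $F:X\longrightarrow X$ of the form
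$$F(c)_{\vec{u}}=\sum_{\vec{v}}A_{\vec{v}}\,c_{\vec{u}+\vec{v}},$$
where the sum is finite and the $A_{\vec{v}}$ are $N\times N$ matrices over $\F$. Algorithms receive $F$ as the list of these matrices. In the terminology of~\cite{BK}, these maps are exactly the group cellular automata on the full shift over the group $(\Z/p\Z)^N$. A bijective automaton is called \emph{reversible}, and its inverse is again a linear cellular automaton. We call $F$ \emph{mixing} if for all non-empty open sets $U,U'\subseteq X$ the set $F^k(U)$ meets $U'$ for all large $k$.

Let $F$ and $G$ be automata on full shifts $X$ and $Y$, and let $h:X\longrightarrow Y$ be a continuous map with $h\circ F=G\circ h$. If $h$ is onto then $G$ is a \emph{factor} of $F$. If $h$ is bijective then it is a \emph{conjugacy}, and $F$ and $G$ are \emph{(topologically) conjugate}. As in~\cite{Epp17,JK}, the map $h$ is not required to commute with the translations. A conjugacy that does commute with them is called \emph{strong}.

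\subsection*{Dual modules}

Let $R=\F[x_1^{\pm1},\dots,x_d^{\pm1}]$ and let $t$ be one more variable. The \emph{dual module} $M(F)$ of a linear cellular automaton $F$ consists of the continuous linear maps $m:X\longrightarrow\F$, that is, of the finite linear combinations of coordinates. It is an $R[t]$-module under
$$x_im=m\circ\tau^{\vec{e}_i},\qquad tm=m\circ F.$$
Over $R$ it is free, with the $N$ coordinates of the cell $\vec{0}$ as a basis. We call $F$ \emph{torsion-free} if $M(F)$ is torsion-free as an $\F[t]$-module. The following facts are standard.

\begin{lemma}
\label{lem:dual}
\begin{enumerate}
\item[(a)] Every invertible $N\times N$ matrix over $R$ is the matrix of $t$ on $M(F)$ for a reversible linear cellular automaton $F$, which can be computed from the matrix.
\item[(b)] Every $\F[t]$-linear map $\Phi:M(G)\longrightarrow M(F)$ has the form $\Phi(m)=m\circ h$ for a continuous linear map $h$ with $h\circ F=G\circ h$. The map $h$ is onto if $\Phi$ is injective, it is bijective if $\Phi$ is bijective, and it commutes with the translations if $\Phi$ is $R$-linear.
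\item[(c)] Torsion-free automata are mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates form an $\F$-basis of $M(F)$, so $X$ is the space of all linear maps $M(F)\longrightarrow\F$, with the topology of pointwise convergence. Parts (a) and (b) follow by taking transposes. For (c), let $E\subseteq\Z^d$ be finite and let $W$ be the finite subspace of $M(F)$ spanned by the coordinates in $E$. For non-zero $m,m'\in W$ the equality $t^km=m'$ holds for at most one $k$, and $t^km\neq0$. So for all large $k$ the coordinates of $c|_E$ and $F^k(c)|_E$ are linearly independent functions of $c$, and their values can be prescribed freely.
\end{proof}

\subsection*{Computability}

A \emph{counter machine} has finitely many counters with values in $\N$ and finitely many states, among them an initial state and a halting state. Every non-halting state has exactly one instruction, of one of two kinds. An \emph{increment} adds one to a specified counter and moves to a state $q'$. A \emph{test} subtracts one from a specified counter and moves to a state $q'$ if that counter is positive, and moves to a state $q''$ if it is zero.

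\begin{theorem}[\cite{Minsky}]
\label{thm:minsky}
For every total computable $\theta:\N\longrightarrow\N$ there is a counter machine that, started with the counters $(k,0,\dots,0)$, halts with the counters $(\theta(k),0,\dots,0)$.
\end{theorem}

A subset of $\N$ is $\Sigma^1_1$ if it is defined by an arithmetical condition preceded by an existential quantifier over functions $\N\longrightarrow\N$. Complements of such sets are $\Pi^1_1$. Hardness and completeness refer to computable many-one reductions. A \emph{tree} is a non-empty prefix-closed set of finite words over $\N$.

\begin{theorem}[Kleene, see {\cite[Chapter~16]{Rogers}}]
\label{thm:kleene}
There is a uniformly decidable sequence of trees $T_0,T_1,\dots$ such that the set of those $e$ for which $T_e$ has an infinite branch is $\Sigma^1_1$-complete. No $\Sigma^1_1$-complete set is $\Pi^1_1$.
\end{theorem}

A homeomorphism between full shifts can be coded by the isomorphism that it induces between their countable Boolean algebras of clopen sets, and every such isomorphism comes from a homeomorphism. Being the code of a conjugacy between two given automata is an arithmetical condition. Hence the conjugacy problem of cellular automata is $\Sigma^1_1$.

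\section{Rigidity of linear cellular automata}
\label{sec:rigidity}

In this section we recover a part of the dual module from the topological dynamics alone. For an $\F[t]$-module $M$, a polynomial $f\in\F[t]$ and a set $S$ of polynomials we write
$$\Div_f(M)=\bigcap_{j\geq0}f^jM,\qquad \Div_S(M)=\sum_{f\in S}\Div_f(M).$$
The case $f=t$ is used in~\cite{CDMstrong} to characterize strong transitivity. We use the other irreducible polynomials: a \emph{marker} is a monic irreducible polynomial in $\F[t]$ that is different from $t$.

Let $\Fun(F)$ be the space of all continuous functions $X\longrightarrow\F$, modulo the constant functions. It is an $\F[t]$-module under $tg=g\circ F$, and it contains $M(F)$ as a submodule. Its definition does not involve the linear structure of $X$.

\begin{theorem}
\label{thm:rigidity}
If $F$ is a torsion-free linear cellular automaton and $f$ is a marker, then $\Div_f(\Fun(F))=\Div_f(M(F))$.
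\end{theorem}

\begin{proof}
Write $M=M(F)$. For $a\in X$ let $\Delta_ag(c)=g(c+a)-g(c)$. These operators commute with each other and satisfy
\begin{equation}
\label{eq:delta}
\Delta_{a+b}=\Delta_a+\Delta_b+\Delta_a\Delta_b,\qquad \Delta_a(g\circ F)=(\Delta_{F(a)}g)\circ F.
\end{equation}
Let $\Fun_k\subseteq\Fun(F)$ consist of the functions that are annihilated by all products of $k+1$ such operators. Then $0=\Fun_0\subseteq\Fun_1\subseteq\dots$ are submodules and $\Fun_1=M$. Their union is $\Fun(F)$, because a continuous function is a polynomial in finitely many coordinates and each $\Delta_a$ lowers the total degree of a polynomial. The least $k$ with $g\in\Fun_k$ is called the \emph{degree} of $g$.

For $g\in\Fun_k$ with $k\geq1$ the function $\Delta_{a_1}\cdots\Delta_{a_k}g$ is constant. Denote its value by $g^{(k)}(a_1,\dots,a_k)$. By~(\ref{eq:delta}) this is additive, and hence $\F$-linear, in each argument. It depends on finitely many coordinates of each argument. Thus $g^{(k)}$ is an element of the tensor power $M^{\otimes k}$, taken over $\F$, and it is zero exactly when $g\in\Fun_{k-1}$. Let $t_i$ denote the action of $t$ on the $i$'th factor of $M^{\otimes k}$. The second identity in~(\ref{eq:delta}) gives $(tg)^{(k)}=t_1\cdots t_k\,g^{(k)}$, and therefore
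\begin{equation}
\label{eq:top}
(f^jg)^{(k)}=f(t_1\cdots t_k)^j\,g^{(k)}.
\end{equation}

\begin{claim}
\label{cl:tensor}
For $k\geq2$, multiplication by $f(t_1\cdots t_k)$ is injective on $M^{\otimes k}$, and no non-zero element of $M^{\otimes k}$ is divisible by all its powers.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tensor}]
Being torsion-free, $M$ embeds in a vector space over the field $\F(t)$. So $M^{\otimes k}$ embeds, as an $\F[t_1,\dots,t_k]$-module, in a free module over the ring $A=\F(t)^{\otimes k}$. This ring consists of the rational functions in $t_1,\dots,t_k$ with a denominator of the form $q_1(t_1)\cdots q_k(t_k)$. It is a localization of a polynomial ring and thus a unique factorization domain. It is therefore enough to show that the non-zero element $f(t_1\cdots t_k)$ is not a unit of $A$.

Let $\zeta$ be a root of $f$ in an extension of $\F$ and let $z$ be an indeterminate. Since $f\neq t$ we have $\zeta\neq0$. The substitution
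$$t_1=\dots=t_{k-1}=z,\qquad t_k=\zeta z^{1-k}$$
sends every $t_i$ to an element that is transcendental over $\F$, because $k\geq2$. Hence it extends to a ring homomorphism from $A$ to the field $\F(\zeta,z)$. This homomorphism sends $f(t_1\cdots t_k)$ to $f(\zeta)=0$.
\end{proof}

By~(\ref{eq:top}) and Claim~\ref{cl:tensor}, multiplication by $f$ preserves the degree of every function of degree at least two. Now let $g\in\Div_f(\Fun(F))$, say $g=f^jg_j$ for all $j$. If $g$ had degree $k\geq2$, then every $g_j$ would have degree $k$, and the non-zero element $g^{(k)}$ would be divisible by all powers of $f(t_1\cdots t_k)$. This contradicts Claim~\ref{cl:tensor}. So $g$ has degree at most one, and then so does every $g_j$. This means that $g\in\Div_f(M)$. The other inclusion is trivial.
\end{proof}

For a set $S$ of markers, let us call $F$ \emph{$S$-rigid} if it is torsion-free and $\Div_S(M(F))=M(F)$.

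\begin{corollary}
\label{cor:rigid}
Let $F$ and $G$ be torsion-free linear cellular automata and let $S$ be a set of markers.
\begin{enumerate}
\item[(a)] If $F$ and $G$ are conjugate, then $\Div_S(M(F))$ and $\Div_S(M(G))$ are isomorphic $\F[t]$-modules.
\item[(b)] If $F$ and $G$ are $S$-rigid, then every conjugacy between them is affine, and they are conjugate if and only if $M(F)$ and $M(G)$ are isomorphic $\F[t]$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
A conjugacy $h$ induces the $\F[t]$-module isomorphism $g\mapsto g\circ h$ from $\Fun(G)$ to $\Fun(F)$, so (a) follows from Theorem~\ref{thm:rigidity}. In case (b) this isomorphism maps $M(G)$ onto $M(F)$. Every coordinate of $h$ is then linear up to an additive constant. The remaining implication is Lemma~\ref{lem:dual}(b).
\end{proof}

\begin{example}
Let $p=2$, $d=N=1$ and $F(c)_i=c_i+c_{i+1}$. Then $M(F)=\F[x_1^{\pm1}]$, and the marker $t+1$ acts as the unit $x_1$. So $F$ is $\{t+1\}$-rigid. Since $0$ is its only fixed point, every homeomorphism that commutes with $F$ is linear. The $\F[t]$-linear automorphisms of $M(F)$ are the multiplications by powers of $x_1$. Hence the translations are the only homeomorphisms of $\F^{\Z}$ that commute with $F$.
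\end{example}

\section{Undecidable systems of linear equations}
\label{sec:equations}

Next we construct the equations that will be imposed on a conjugacy. We begin with recurrences in many variables, reduce the number of variables to two, and then rewrite the recurrences as equations for an operator.

\subsection*{Counter systems}

Let $\Lambda$ be a ring. A \emph{counter system} with $s$ counters has finitely many unknown functions $\N^s\longrightarrow\Lambda$ and finitely many equations of the form
\begin{equation}
\label{eq:counter}
\sum_j\lambda_j\,g_j(\vec{k}+\vec{b}_j)=\gamma\qquad\mbox{for all $\vec{k}\in\N^s$ such that $k_i=0$ for $i\in Z$.}
\end{equation}
Here the sum is finite, the $g_j$ are unknowns that need not be distinct, $\lambda_j,\gamma\in\Lambda$ are the \emph{coefficients}, $\vec{b}_j\in\N^s$ are the \emph{offsets}, and $Z\subseteq\{1,\dots,s\}$. We fix the polynomial $\pi_1=t-1$ and a monic irreducible quadratic polynomial $\pi_2\in\F[t]$.

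\begin{lemma}
\label{lem:counter}
There are two computable sequences of counter systems, indexed by $e\in\N$, with the following properties.
\begin{enumerate}
\item[(a)] The systems of the first sequence have coefficients in $\F$. The $e$'th one is solvable over $\F$ if and only if the $e$'th Turing machine does not halt.
\item[(b)] The systems of the second sequence have coefficients in $\F[t]$. Let $\Lambda=\F[t,1/q]$, where $q$ is any polynomial that is coprime to $\pi_1\pi_2$. The $e$'th system is solvable over $\Lambda$ if and only if $T_e$ has an infinite branch.
\end{enumerate}
Within each sequence the systems differ only in their offsets.
\end{lemma}

\begin{proof}
We abbreviate $g(k,0,\dots,0)$ to $g[k]$.

\begin{claim}
\label{cl:machine}
Let $\theta:\N\longrightarrow\N$ be total and computable. For all large $s$ there is a counter system with coefficients $0,\pm1$ and with two distinguished unknowns $g,g'$ such that a choice of $g$ and $g'$ extends to a solution if and only if $g'[k]=g[\theta(k)]$ for all $k$.
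\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:machine}]
Take the machine of Theorem~\ref{thm:minsky}, adding unused counters if needed, and introduce an unknown $a_q$ for every state $q$. If $q$ increments the counter $i$ we require $a_q(\vec{k})=a_{q'}(\vec{k}+\vec{e}_i)$ for all $\vec{k}$. If $q$ tests the counter $i$ we require $a_q(\vec{k}+\vec{e}_i)=a_{q'}(\vec{k})$ for all $\vec{k}$, and $a_q(\vec{k})=a_{q''}(\vec{k})$ whenever $k_i=0$. Finally we require $a_{\mathrm{initial}}[k]=g'[k]$ and $a_{\mathrm{halt}}[k]=g[k]$ for all $k$. All these equations have the form~(\ref{eq:counter}).

In a solution the value $a_q(\vec{k})$ is constant along every run, so $g'[k]=g[\theta(k)]$. Conversely, if this identity holds we get a solution as follows. Put $a_q(\vec{k})=g(\vec{k}')$ if the run from $(q,\vec{k})$ halts with the counters $\vec{k}'$, and $a_q(\vec{k})=0$ if it never halts.
\end{proof}

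By Claim~\ref{cl:machine}, a counter system can express any finite list of conditions
\begin{equation}
\label{eq:scheme}
\sum_j\lambda_j\,z(\theta_j(k))=0\qquad\mbox{for all $k\in\N$}
\end{equation}
on the sequence $z(k)=g[k]$, where the $\theta_j$ are total computable functions. A single condition $z(b)=1$ is an equation~(\ref{eq:counter}) with $Z=\{1,\dots,s\}$ and the offset $(b,0,\dots,0)$. Each of our two sequences uses a fixed list of conditions~(\ref{eq:scheme}) and one condition $z(b)=1$, in which $b$ is computed from $e$. This gives the last statement of the lemma.

For (a), let $\theta$ enumerate the indices of the halting Turing machines. The conditions are $z(\theta(k))=0$ for all $k$, and $z(e)=1$.

For (b), let $\sigma$ range over the finite words over the alphabet $\N\times\{1,2\}$, and let $\hat\sigma$ be the word of first components of $\sigma$. We use variables $z(e,\sigma)$ and $z(e,\sigma,i,k)$, where $e,k\in\N$ and $i\in\{1,2\}$, and arrange them computably in a single sequence. The fixed conditions are
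\begin{align}
z(e,\sigma)&=z(e,\sigma,1,0)+z(e,\sigma,2,0),\label{eq:t1}\\
z(e,\sigma,i,k)&=z(e,\sigma(k,i))+\pi_i\,z(e,\sigma,i,k+1),\label{eq:t2}\\
z(e,\sigma)&=0\qquad\mbox{if $\hat\sigma\notin T_e$,}\label{eq:t3}
\end{align}
for all $e,\sigma,i,k$. Here $\sigma(k,i)$ is the word $\sigma$ followed by the letter $(k,i)$. Treating $i=1$ and $i=2$ separately we have four families of equations. Each is indexed by a non-empty decidable set, so each has the form~(\ref{eq:scheme}). The $e$'th system has the additional condition $z(e,\varepsilon)=1$, where $\varepsilon$ is the empty word.

Consider a solution of the $e$'th system, and suppose that $z(e,\sigma)\neq0$. By~(\ref{eq:t1}) we have $z(e,\sigma,i,0)\neq0$ for some $i$. If $z(e,\sigma(k,i))$ were zero for all $k$, then by~(\ref{eq:t2}) the element $z(e,\sigma,i,0)$ would be divisible by all powers of $\pi_i$. This is impossible, as $\pi_i$ is a non-unit in the principal ideal domain $\Lambda$. So some one-letter extension of $\sigma$ also carries a non-zero value. Starting from $\varepsilon$ we obtain an infinite word whose prefixes all carry non-zero values. By~(\ref{eq:t3}) its first components form a branch of $T_e$.

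Conversely, let $k_0k_1k_2\dots$ be a branch of $T_e$. We assign values to the words $\sigma$ with $\hat\sigma=k_0\dots k_{j-1}$ by induction on $j$, starting with $z(e,\varepsilon)=1$. Since $\pi_1$ and $\pi_2$ are coprime we can write
$$z(e,\sigma)=\pi_1^{k_j}a_1+\pi_2^{k_j}a_2\qquad\mbox{with $a_1,a_2\in\Lambda$.}$$
For $i=1,2$ put $z(e,\sigma(k_j,i))=a_i$, and $z(e,\sigma,i,k)=\pi_i^{k_j-k}a_i$ for $k\leq k_j$. All variables that never get a value in this process are set to zero. Then (\ref{eq:t1}), (\ref{eq:t2}) and (\ref{eq:t3}) hold.
\end{proof}

\begin{lemma}
\label{lem:two}
The systems in Lemma~\ref{lem:counter} can be chosen to have two counters.
\end{lemma}

\begin{proof}
Let $\rho_1,\dots,\rho_s$ be distinct prime numbers with product $P$, and write $\rho^{\vec{k}}=\prod_i\rho_i^{k_i}$. Replace every unknown $g$ by an unknown sequence $\tilde g:\N\longrightarrow\Lambda$, and replace~(\ref{eq:counter}) by the equations
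\begin{equation}
\label{eq:affine}
\sum_j\lambda_j\,\tilde g_j\big(\rho^{\vec{b}_j}(Pk+l)\big)=\gamma\qquad\mbox{for all $k\in\N$,}
\end{equation}
one for each $l\in\{1,\dots,P\}$ that is not divisible by any $\rho_i$ with $i\in Z$. The numbers $Pk+l$ that occur here are exactly the numbers $\rho^{\vec{k}}m$ where $\vec{k}$ is as in~(\ref{eq:counter}) and $m\geq1$ is coprime to $P$. So a solution of the old system gives the solution $\tilde g(\rho^{\vec{k}}m)=g(\vec{k})$, $\tilde g(0)=0$ of the new one. A solution of the new system gives the solution $g(\vec{k})=\tilde g(\rho^{\vec{k}})$ of the old one.

Now regard $\tilde g$ as the row $k_2=0$ of an unknown function on $\N^2$. For every term $\tilde g(ak+b)$ in~(\ref{eq:affine}) introduce a new unknown $h$ on $\N^2$ with the equations
$$h(k_1,0)=\tilde g(k_1+b,0),\qquad h(k_1,k_2+1)=h(k_1+a,k_2).$$
Their unique solution is $h(k_1,k_2)=\tilde g(k_1+ak_2+b,0)$. Hence~(\ref{eq:affine}) can be replaced by the equation $\sum_j\lambda_jh_j(0,k_2)=\gamma$. The result is a counter system with two counters, and the offsets of the original system affect only its offsets.
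\end{proof}

\subsection*{Operator systems}

Let $B$ be a $\Lambda$-algebra. An \emph{operator system} of size $n$ over $B$ has one unknown, a $\Lambda$-linear map $\varphi:B^n\longrightarrow B^n$, and finitely many equations of the form
\begin{equation}
\label{eq:operator}
\alpha\,\varphi(\kappa b)=\gamma b\qquad\mbox{for all $b\in B$.}
\end{equation}
Here $\alpha$ is a row vector, $\kappa$ is a column vector and $\gamma$ is a scalar, all over $B$. We abbreviate~(\ref{eq:operator}) to $\alpha\varphi\kappa=\gamma$. It is essential that $\varphi$ need not be $B$-linear. The system is \emph{normalized} if every $\alpha$ and every $\kappa$ has an entry equal to $1$, and the columns $\kappa$ together generate the $B$-module $B^n$.

\begin{lemma}
\label{lem:operator}
Suppose that $B$ contains a polynomial ring $\Lambda[u,v]$ and is free over it, with a basis that contains $1$. A counter system with two counters can be effectively converted into a normalized operator system over $B$ that is solvable if and only if the counter system is solvable over $\Lambda$. The entries of the operator system are polynomials in $u$, $v$ and the given coefficients, and they do not depend on the choice of $\Lambda$ and $B$. Its size and its number of equations do not depend on the offsets.
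\end{lemma}

\begin{proof}
We first work with several unknown $\Lambda$-linear operators on $B_0=\Lambda[u,v]$. Write $\mu^{\vec{k}}=u^{k_1}v^{k_2}$, and identify elements of $B_0$ with multiplication operators. Introduce an operator $\psi_g$ for every unknown $g$. For each equation~(\ref{eq:counter}), let $\vec{b}$ be the coordinatewise maximum of its offsets, introduce new operators $\chi_i$ for $i\in Z$, and require
\begin{equation}
\label{eq:scalar}
\sum_j\lambda_j\,\mu^{\vec{b}-\vec{b}_j}\,\psi_{g_j}\,\mu^{\vec{b}_j}+\sum_{i\in Z}\mu^{\vec{b}+\vec{e}_i}\,\chi_i=\gamma\,\mu^{\vec{b}}.
\end{equation}

Given a solution of these equations, let $g(\vec{k})$ be the coefficient of $\mu^{\vec{k}}$ in $\psi_g(\mu^{\vec{k}})$. Apply~(\ref{eq:scalar}) to $\mu^{\vec{k}}$ and take the coefficient of $\mu^{\vec{k}+\vec{b}}$. The first sum contributes $\sum_j\lambda_jg_j(\vec{k}+\vec{b}_j)$ and the right side contributes $\gamma$. If $k_i=0$ then $\mu^{\vec{k}+\vec{b}}$ is not a multiple of $\mu^{\vec{b}+\vec{e}_i}$, so the term with $\chi_i$ contributes nothing. This proves~(\ref{eq:counter}).

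Conversely, given a solution of the counter system, put $\psi_g(\mu^{\vec{k}})=g(\vec{k})\mu^{\vec{k}}$. For an equation~(\ref{eq:counter}) let $\delta(\vec{k})=\gamma-\sum_j\lambda_jg_j(\vec{k}+\vec{b}_j)$. If $\delta(\vec{k})\neq0$ then $k_i>0$ for some $i\in Z$, and for the least such $i$ we put $\chi_i(\mu^{\vec{k}})=\delta(\vec{k})\mu^{\vec{k}-\vec{e}_i}$. All other values of the $\chi_i$ on monomials are set to zero. Then~(\ref{eq:scalar}) holds.

The equations~(\ref{eq:scalar}) are solvable by operators on $B$ if and only if they are solvable by operators on $B_0$. Indeed, $B$ is a direct sum of copies of $B_0$, and a solution on $B_0$ can be used in every summand. In the other direction we restrict the operators to $B_0$ and compose them with the $B_0$-linear projection of $B$ onto $B_0$.

It remains to merge the unknowns into one. Number all the terms on the left sides of the equations~(\ref{eq:scalar}) by $1,\dots,n-1$. Each equation then reads $\sum_{j\in J}a_j\psi_jb_j=\gamma'$, where $a_j,b_j,\gamma'\in B_0$ and $\psi_j$ is the unknown in the $j$'th term. View $\varphi$ as an $n\times n$ matrix of operators on $B$, and impose
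$$
\begin{array}{ll}
\vec{e}_j^{T}\varphi\,\vec{e}_l=0 & \mbox{if $j\neq l$ or $j=l=n$,}\\[1mm]
(\vec{e}_j-\vec{e}_l)^{T}\varphi\,(\vec{e}_j+\vec{e}_l)=0 & \mbox{if $j\neq l$ and $\psi_j,\psi_l$ are the same unknown,}\\[1mm]
\big(\vec{e}_n+\sum_{j\in J}a_j\vec{e}_j\big)^{T}\varphi\,\big(\vec{e}_n+\sum_{j\in J}b_j\vec{e}_j\big)=\gamma' & \mbox{for each equation.}
\end{array}
$$
This system is normalized. Its solutions are the matrices $\mathrm{diag}(\psi_1,\dots,\psi_{n-1},0)$ formed from the solutions of~(\ref{eq:scalar}).
\end{proof}

\section{Undecidability for linear cellular automata}
\label{sec:CA}

We now attach two $R[t]$-modules to an operator system. They must be finitely generated and free over $R$, so that they define cellular automata on a full shift. At the same time the system must remain visible when the action of $R$ is forgotten, because a conjugacy sees only the action of $t$. We achieve this by gluing together several tracks, each of which is recognized by its own marker.

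\subsection*{Notations for the tracks}

Fix $r\geq4$. Choose markers $f_1,\dots,f_r$ with $\deg f_i=2i+1$, and let $S=\{f_1,\dots,f_r\}$ and $f=f_1\cdots f_r$. Let $D=\F[t,1/(tf)]$, and let $D_i\subseteq D$ be the ring obtained from $\F[t]$ by inverting $t$ and all $f_j$ with $j\neq i$. Put
$$H=D[y_1^{\pm1},\dots,y_{d-1}^{\pm1}],\qquad H_i=D_i[y_1^{\pm1},\dots,y_{d-1}^{\pm1}].$$
The ring $H_i$ is a free module over the principal ideal domain $D_i$, in which $f_i$ is not a unit. Hence
\begin{equation}
\label{eq:track}
\Div_{f_i}(H_i)=0,\qquad\mbox{while $f_j$ is invertible in $H_i$ for $j\neq i$.}
\end{equation}
The tracks are glued along a ring homomorphism $H\longrightarrow B$, written $m\mapsto\overline{m}$. We use two settings.
$$
\begin{array}{l|c|c|c|c|c}
 & \Lambda & B & \mbox{homomorphism} & \omega & w\\ \hline
\mbox{Setting I, $d\geq3$} & \F & \F[y_1^{\pm1},\dots,y_{d-1}^{\pm1}] & t\mapsto1 & t-1 & f(1)\\
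\mbox{Setting II, $d\geq4$} & D & D[y_1^{\pm1},\dots,y_{d-2}^{\pm1}] & y_{d-1}\mapsto f & y_{d-1}-f & y_{d-1}
\end{array}
$$
In both settings the homomorphism maps $D$ onto $\Lambda$, the element $w$ is a unit of $\F[y_1^{\pm1},\dots,y_{d-1}^{\pm1}]$, and $\overline{w}=\overline{f}$. Moreover,
\begin{equation}
\label{eq:onto}
\mbox{every $H_i$ is mapped onto $B$, with kernel $\omega H_i$.}
\end{equation}
In Setting I this is clear. In Setting II the image of $H_i$ contains $D_i$ and $\overline{w^{-1}}=1/f$, so it contains $D$, and the kernel is found by dividing by the polynomial $y_{d-1}-f$, which is monic in $y_{d-1}$.

In both settings $B$ satisfies the assumption of Lemma~\ref{lem:operator} with $u=y_1+y_1^{-1}$ and $v=y_2+y_2^{-1}$. A basis is formed by the products of $1,y_1,y_2,y_1y_2$ with the monomials in the remaining variables.

\begin{lemma}
\label{lem:tracks}
There are explicit ring homomorphisms $R\longrightarrow H_i$ and numbers $N_i$ such that $H_i$ is a free $R$-module with the basis $1,t,\dots,t^{N_i-1}$, and such that the composition $R\longrightarrow H_i\longrightarrow B$ is the same for all $i$.
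\end{lemma}

\begin{proof}
Let $L=1+r\deg f$ and $\xi_i=t^L\prod_{j=1}^rf_j^{\,j-i}$. This is a unit of $D_i$, as $f_i$ has the exponent zero. Define $R\longrightarrow H_i$ by
$$x_j\mapsto y_j\quad\mbox{for $j<d$},\qquad x_d\mapsto w^i\xi_i.$$
Since $\overline{w}=\overline{f}$, the image of $x_d$ in $B$ equals the image of $f^i\xi_i=t^L\prod_jf_j^{\,j}$, which does not depend on $i$.

Write $\xi_i=a/b$ with $a=t^L\prod_{j>i}f_j^{\,j-i}$ and $b=\prod_{j<i}f_j^{\,i-j}$. These are coprime monic polynomials, and $N_i=\deg a$ is larger than $\deg b$. So the ring $\F[z^{\pm1}][t]/(a-zb)$ is free over $\F[z^{\pm1}]$ with the basis $1,t,\dots,t^{N_i-1}$. In this ring $a$ and $b$ generate the same ideal, and together they generate the unit ideal. Hence both are units and $z=a/b$. The ring is therefore isomorphic to $\F[t,1/(ab)]=D_i$, with $z$ corresponding to $\xi_i$. It follows that $H_i$ is free over $\F[y_1^{\pm1},\dots,y_{d-1}^{\pm1},z^{\pm1}]$ with the same basis. Finally, $x_j\mapsto y_j$ and $x_d\mapsto w^iz$ define an isomorphism from $R$ onto this ring.
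\end{proof}

\subsection*{Effective construction}

The following lemma is the central construction of the paper.

\begin{lemma}
\label{lem:main}
In either setting, let a normalized operator system over $B$ of size $n$ with $r-3$ equations be given. One can effectively construct reversible linear cellular automata $F$ and $G$ on $(\F^N)^{\Z^d}$, where $N$ depends only on $n$ and $r$, such that
\begin{enumerate}
\item[(a)] $F$ and $G$ are $S$-rigid, and in particular mixing,
\item[(b)] each of them is a factor of the other, through a linear cellular automaton,
\item[(c)] $F$ and $G$ are conjugate if and only if the operator system is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the equations as $\alpha_i\varphi\kappa_i=\gamma_i$ for $i=4,\dots,r$. As the system is normalized, each $\alpha_i:B^n\longrightarrow B$ is onto, and there is a coordinate projection $\beta_i:B^n\longrightarrow B$ with $\beta_i\kappa_i=1$. Let $V=B^n\times B^n$, and define $B$-linear maps $C_i:V\longrightarrow B^{n_i}$ by
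\begin{align*}
C_1(\ell,q)&=C_2(\ell,q)=(\ell,q),\\
C_3(\ell,q)&=q,\\
C_i(\ell,q)&=(\alpha_i\ell+\gamma_i\beta_iq,\ q-\kappa_i\beta_iq)\qquad\mbox{for $i\geq4$.}
\end{align*}
Thus $n_1=n_2=2n$, $n_3=n$, and $n_i=n+1$ for $i\geq4$. We have $\ker C_3=B^n\times0$ and
\begin{equation}
\label{eq:kernel}
\ker C_i=\{(\ell,\kappa_ib)\ |\ \ell\in B^n,\ b\in B,\ \alpha_i\ell+\gamma_ib=0\}\qquad\mbox{for $i\geq4$.}
\end{equation}
Our first module is
$$M=\Big\{(m_1,\dots,m_r)\in\bigoplus_{i=1}^rH_i^{n_i}\ \Big|\ \overline{m_i}=C_i\overline{m_1}\mbox{ for all $i$}\Big\}.$$
The maps $C_i'$ and the module $M'$ are defined in the same way, with every $\gamma_i$ replaced by $0$. By~(\ref{eq:onto}), the map $\nu(m)=\overline{m_1}$ sends both $M$ and $M'$ onto $V$, and in both cases its kernel is
$$K=\bigoplus_{i=1}^r\omega H_i^{n_i}.$$
The next two claims hold for all values of the $\gamma_i$, so they apply to $M'$ as well as to $M$.

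\begin{claim}
\label{cl:free}
$M$ is an $R[t^{\pm1}]$-module that is free over $R$ of rank $N=\sum_in_iN_i$. The matrix of $t$ in some basis can be computed.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:free}]
Let $R$ act on the $i$'th component as in Lemma~\ref{lem:tracks}. An element of $R[t^{\pm1}]$ then multiplies all the vectors $\overline{m_i}$ by the same element of $B$. As the $C_i$ are $B$-linear, it maps $M$ into itself.

By~(\ref{eq:onto}), the projection $M\longrightarrow H_1^{n_1}$ is onto and its kernel is $\bigoplus_{i\geq2}\omega H_i^{n_i}$. Since $\omega H_i$ is isomorphic to $H_i$, Lemma~\ref{lem:tracks} gives explicit $R$-bases of the image and of the kernel. The basis of the kernel, together with one preimage of each basis element of the image, is a basis of $M$. All elements involved are tuples of rational functions over $\F$, so we can compute with them and test them for equality. The preimages, and then the entries of the matrix of $t$, are found by exhaustive search.
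\end{proof}

By Claim~\ref{cl:free} and Lemma~\ref{lem:dual}(a) we can construct reversible automata $F$ and $G$ with $M(F)\cong M$ and $M(G)\cong M'$. They are torsion-free because the $H_i$ are domains that contain $\F[t]$. Multiplication by $\omega$ is an injective $R[t]$-linear map from $M$ into $K\subseteq M'$, and also from $M'$ into $K\subseteq M$. By Lemma~\ref{lem:dual}(b) this proves (b). Part (a) follows from the next claim and Lemma~\ref{lem:dual}(c).

\begin{claim}
\label{cl:markers}
We have
$$K=\sum_{i=1}^r\ \bigcap_{j\neq i}\Div_{f_j}(M),\qquad \nu(\Div_{f_i}(M))=\ker C_i,\qquad \Div_S(M)=M.$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:markers}]
We first check that
\begin{equation}
\label{eq:div}
\Div_{f_i}(M)=\{m\in M\ |\ m_i=0\}.
\end{equation}
The inclusion from left to right follows from~(\ref{eq:track}). If $m\in M$ and $m_i=0$, then by~(\ref{eq:track}) the tuple $f_i^{-k}m$ lies in $\bigoplus_jH_j^{n_j}$ for every $k$. It satisfies the equations that define $M$, because $\overline{f_i}$ is a unit of $B$. This proves~(\ref{eq:div}).

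So $\bigcap_{j\neq i}\Div_{f_j}(M)$ consists of the $m\in M$ that vanish outside the $i$'th component. Such an $m$ has $m_1=0$ or $m_2=0$, and hence $\nu(m)=0$. The intersection is therefore the summand $\omega H_i^{n_i}$ of $K$, which gives the first formula. The second formula follows from~(\ref{eq:div}) and~(\ref{eq:onto}): an element of $V$ has a preimage with $m_i=0$ exactly when $C_i$ maps it to zero.

For the third formula it is now enough that the kernels of the $C_i$ generate $V$. The kernel of $C_3$ is $B^n\times0$. For $i\geq4$ the kernel of $C_i$ contains an element with the second component $\kappa_i$, by~(\ref{eq:kernel}) and because $\alpha_i$ is onto. The $\kappa_i$ generate $B^n$, so we are done.
\end{proof}

By Corollary~\ref{cor:rigid}(b), part (c) reduces to the following two claims.

\begin{claim}
\label{cl:necessary}
If $M$ and $M'$ are isomorphic $\F[t]$-modules, then the operator system is solvable.
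\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:necessary}]
An isomorphism maps $\Div_{f_i}(M)$ onto $\Div_{f_i}(M')$ for every $i$. By Claim~\ref{cl:markers} it maps $K$ onto $K$, and so it induces an $\F[t]$-linear bijection $U:V\longrightarrow V$ with
$$U(\ker C_i)=\ker C_i'\qquad\mbox{for all $i$.}$$
The map $U$ is $\Lambda$-linear, since $\Lambda$ is a quotient or a localization of $\F[t]$. It maps $\ker C_3=B^n\times0$ onto $\ker C_3'=B^n\times0$. Hence $U(\ell,q)=(P\ell+Qq,\,Q'q)$, where $P,Q,Q'$ are $\Lambda$-linear and $P$ is bijective. For $i\geq4$ we have
$$\ker C_i\cap\ker C_3=\ker\alpha_i\times0=\ker C_i'\cap\ker C_3',$$
and therefore $P(\ker\alpha_i)=\ker\alpha_i$.

We show that $\varphi=P^{-1}Q$ is a solution. Let $i\geq4$ and $b\in B$, and choose $\ell$ with $\alpha_i\ell=-\gamma_ib$. By~(\ref{eq:kernel}) we have $(\ell,\kappa_ib)\in\ker C_i$. Its image under $U$ lies in $\ker C_i'$, so $P\ell+Q(\kappa_ib)\in\ker\alpha_i$. Applying $P^{-1}$ gives $\ell+\varphi(\kappa_ib)\in\ker\alpha_i$. Thus $\alpha_i\varphi(\kappa_ib)=-\alpha_i\ell=\gamma_ib$.
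\end{proof}

\begin{claim}
\label{cl:sufficient}
If the operator system is solvable, then $M$ and $M'$ are isomorphic $\F[t]$-modules.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sufficient}]
Let $\varphi$ be a solution. Define $\Lambda$-linear bijections $U_i$ of $B^{n_i}$ by
$$U_1(\ell,q)=U_2(\ell,q)=(\ell+\varphi(q),\,q),\qquad U_3=\mathrm{id},\qquad U_i(b,q)=(b+\alpha_i\varphi(q),\,q)\quad\mbox{for $i\geq4$.}$$
Then
\begin{equation}
\label{eq:intertwine}
C_i'U_1=U_iC_i\qquad\mbox{for all $i$.}
\end{equation}
This is immediate for $i\leq3$. For $i\geq4$ it amounts to the identity
$$\alpha_i\varphi(q)=\gamma_i\beta_iq+\alpha_i\varphi(q-\kappa_i\beta_iq),$$
which is the $i$'th equation~(\ref{eq:operator}) with $b=\beta_iq$.

Each $U_i$ has the form $(a,a')\mapsto(a+\psi(a'),a')$ for a decomposition $B^{n_i}=B^k\times B^l$ and a $\Lambda$-linear map $\psi:B^l\longrightarrow B^k$. The map $m\mapsto\psi(\overline{m})$ from $H_i^l$ to $B^k$ is $D_i$-linear, because $D_i$ acts on $B$ through $\Lambda$. The $D_i$-module $H_i^l$ is free and $H_i^k\longrightarrow B^k$ is onto, so this map lifts to a $D_i$-linear map $\tilde\psi:H_i^l\longrightarrow H_i^k$. Then $\tilde U_i(m,m')=(m+\tilde\psi(m'),m')$ is an $\F[t]$-linear bijection of $H_i^{n_i}$ that induces $U_i$ on $B^{n_i}$.

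By~(\ref{eq:intertwine}), the condition $\overline{m_i}=C_i\overline{m_1}$ is equivalent to $U_i\overline{m_i}=C_i'U_1\overline{m_1}$. Hence the bijection $\tilde U_1\oplus\dots\oplus\tilde U_r$ maps $M$ onto $M'$.
\end{proof}

This proves (c), and with it Lemma~\ref{lem:main}.
\end{proof}

\subsection*{Conjugacy}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $p$ be a prime and let $\F$ be the field with $p$ elements.
\begin{enumerate}
\item[(a)] For every $d\geq3$ there is $N$ such that topological conjugacy of linear cellular automata on $(\F^N)^{\Z^d}$ is undecidable. The complement of the halting problem reduces to it, so it is not even semi-decidable.
\item[(b)] For every $d\geq4$ there is $N$ such that topological conjugacy of linear cellular automata on $(\F^N)^{\Z^d}$ is $\Sigma^1_1$-complete.
\end{enumerate}
Both reductions produce pairs of reversible and mixing automata that are factors of each other.
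\end{theorem}

\begin{proof}
For (a) take the first sequence of Lemma~\ref{lem:counter}, and for (b) the second one. By Lemma~\ref{lem:two} we may assume that there are two counters. Lemma~\ref{lem:operator} gives a computable sequence of normalized operator systems, with entries in $\F[u,v]$ in case (a) and in $\F[t][u,v]$ in case (b). Their size $n$ and their number $r-3$ of equations do not depend on $e$, nor on the choice of $\Lambda$ and $B$.

With this $r$, use Setting I in case (a) and Setting II in case (b). In Setting II we have $\Lambda=\F[t,1/(tf)]$, and $tf$ is coprime to $\pi_1\pi_2$ because all $f_i$ have degree at least three. So Lemma~\ref{lem:counter}(b) applies to this ring. Lemma~\ref{lem:main} now gives a computable sequence of pairs $(F_e,G_e)$ with a fixed state set and with the stated properties. In case (a) the automata $F_e$ and $G_e$ are conjugate if and only if the $e$'th Turing machine does not halt. In case (b) they are conjugate if and only if $T_e$ has an infinite branch. By Theorem~\ref{thm:kleene} the problem in (b) is $\Sigma^1_1$-hard, and we saw in Section~\ref{sec:prelim} that it is $\Sigma^1_1$.
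\end{proof}

In particular, conjugacy is undecidable for additive cellular automata and for group cellular automata, both on full shifts and on group shifts.

The three dimensions in Theorem~\ref{thm:main}(a) have separate roles. Two of them carry the counters $u$ and $v$, and the third makes the rings $D_i$ finitely generated as modules. The method does not reach lower dimensions.

\begin{question}
Is topological conjugacy of linear cellular automata decidable in dimensions one and two? Is it $\Sigma^1_1$-complete in dimension three?
\end{question}

\subsection*{Complexity of conjugacies}

All conjugacies between the automata that we constructed are affine. Nevertheless it can happen that none of them has an effective description.

\begin{corollary}
\label{cor:hyp}
For every prime $p$ and every $d\geq4$ there are two reversible $d$-dimensional linear cellular automata over $\F$ that are conjugate, but not by any hyperarithmetical homeomorphism. In particular, no conjugacy between them is computable.
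\end{corollary}

\begin{proof}
Kleene's theorem on restricted quantification states that an arithmetical condition, preceded by an existential quantifier that ranges over the hyperarithmetical functions, defines a $\Pi^1_1$ set~\cite[4D.3]{Mosch}. Consider the pairs $(F_e,G_e)$ from the proof of Theorem~\ref{thm:main}(b). If every conjugate pair had a conjugacy with a hyperarithmetical code, then the set of those $e$ for which $F_e$ and $G_e$ are conjugate would be $\Pi^1_1$. This contradicts Theorem~\ref{thm:kleene}.
\end{proof}

A strong conjugacy, in contrast, is given by a local rule. Strong conjugacy is therefore semi-decidable, and our reductions cannot apply to it.

\begin{question}
Is strong conjugacy of linear cellular automata decidable?
\end{question}

\subsection*{Time reversal}

The decidability results quoted in the introduction concern properties of a single automaton. We finish with such a property that is undecidable. For unrestricted reversible automata, conjugacy to the inverse was recently shown to be undecidable by Gajardo and Salo~\cite{GS}. Our proof starts from the familiar fact that exchanging the two tracks reverses the time in $F\times F^{-1}$, see~\cite{GKM}.

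\begin{theorem}
\label{thm:inverse}
For every prime $p$ and every $d\geq3$ it is undecidable whether a given reversible $d$-dimensional linear cellular automaton over $\F$ is topologically conjugate to its inverse. For $d\geq4$ the problem is $\Sigma^1_1$-complete. The same holds if the conjugacy is required to be an involution.
\end{theorem}

\begin{proof}
Both problems are $\Sigma^1_1$. Let $F$ and $G$ be given by Lemma~\ref{lem:main}, and let $E=F\times G^{-1}$. If $h$ is a conjugacy from $F$ to $G$, then $(c,c')\mapsto(h^{-1}(c'),h(c))$ is an involution that conjugates $E$ to $E^{-1}=F^{-1}\times G$. In view of the proof of Theorem~\ref{thm:main}, it remains to show that $F$ and $G$ are conjugate whenever $E$ and $E^{-1}$ are.

The module $M(G^{-1})$ is $M(G)$ with $t$ acting as $t^{-1}$. It is torsion-free, and $f_i$ acts on it as the multiplication by $f_i(t^{-1})$. Up to a unit of $\F[t^{\pm1}]$, this is the marker $f_i^*$ whose roots are the inverses of the roots of $f_i$. We have $f_i^*\neq f_j$ for $j\neq i$, because the degrees differ. We also have $f_i^*\neq f_i$: otherwise inversion would be an involution on the odd number of roots of $f_i$, so one of the roots would be $\pm1$, while $f_i$ is irreducible of degree at least three. Thus $f_i^*$ is a non-unit in every $D_j$, and no non-zero element of $\bigoplus_jH_j^{n_j}$ is divisible by all its powers.

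It follows that $\Div_S(M(G^{-1}))=0$, and in the same way $\Div_S(M(F^{-1}))=0$. The dual module of a product is the direct sum of the dual modules. So $E$ and $E^{-1}$ are torsion-free, and
$$\Div_S(M(E))\cong M(F),\qquad \Div_S(M(E^{-1}))\cong M(G).$$
If $E$ and $E^{-1}$ are conjugate then these modules are isomorphic by Corollary~\ref{cor:rigid}(a), and $F$ and $G$ are conjugate by Corollary~\ref{cor:rigid}(b).
\end{proof}

\section{Conclusions}

The traces and the limit set of a group cellular automaton can be effectively constructed~\cite{BK}, and its standard dynamical invariants can be computed. We have shown that this does not extend to a classification. From dimension three on, no algorithm decides whether two linear cellular automata are the same dynamical system. From dimension four on, linearity does not lower the complexity of this question at all, and no invariant that can be compared by an arithmetical condition is complete. The reason is that a conjugacy may treat different regions of the grid differently, while the linear structure still ties these regions together tightly enough to carry a computation.

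The state sets in our construction are fixed but very large, and we have not tried to make them small. The conjugacy problem in dimensions one and two, its exact complexity in dimension three, and the strong conjugacy problem are not settled here.

\end{document}
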